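\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\gh}{\hat{\mathfrak g}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\ot}{\otimes}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\et}{\tilde e}
\newcommand{\ft}{\tilde f}
\newcommand{\wt}{\operatorname{wt}}

\title{Soliton Cellular Automata Associated With Restricted Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the $U'_q(\gh_n)$ automata of Hatayama, Kuniba and Takagi and their
scattering theorem to restricted (RSOS) paths of any level $K$, for all seven
non-exceptional series. The vacua are billiard trajectories in the alcove. The
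solitons are kinks labeled by edges of the level $K$ RSOS graphs of
$\gh_{n-1}$. We find their velocities and prove that every state splits into
kinks. The scattering is the face type combinatorial $R$ matrix of
$U'_q(\gh_{n-1})$, with no assumption on the number or the lengths of the
solitons. The ferromagnetic automata are the limit $K\to\infty$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The box and ball system \cite{TS} is a cellular automaton on a line in which
every finite configuration breaks up into solitons. Crystal theory supplies
many more such systems. Hatayama, Kuniba and Takagi \cite{HKT1} obtained them
from the $U'_q(\gh_n)$ vertex models, by letting the $q=0$ transfer matrix act
on local perturbations of the constant state $\cdots111\cdots$. They found
solitons of length $l$ labeled by the crystal $B'_l$ of $U'_q(\gh_{n-1})$. For
$C^{(1)}_n$ they proved that the two-body scattering $\mathcal S$ is the
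combinatorial $R$ matrix $\mathcal R$ of that algebra, and they conjectured
the same for the other series and for many solitons.

Type $A^{(1)}_n$ was treated in \cite{FOY,HHIKTT}. The conjecture was proved in
\cite{HKOTY}, together with the phase shifts. That theorem concerns initially
separated solitons of distinct lengths, and leaves aside the bound states of
solitons of equal length. Later work reached exceptional algebras \cite{Y} and,
through rigged configurations, general states of type $A^{(1)}_n$ \cite{KOSTY}
and other local crystals \cite{LS}. In these results the background is a
constant highest weight state, and a label may be any element of its crystal.

Vertex models have restricted solid-on-solid (RSOS) counterparts, whose local
variables are the dominant weights of a fixed level $K$ \cite{ABF,JMO}. The
algebra $\gh_{n-1}$ also appears in the Bethe ansatz analysis of their regime
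II \cite{BR,Ku}. This parallel is pointed out in \cite[Section 4]{HKT1} as
something to be clarified. Here we show that $\mathcal S=\mathcal R$ is the
case $K=\infty$ of a theorem that holds at every level.

At $q=0$ a row of an RSOS model is a restricted path \cite{DJO}, that is, a
sequence in the crystal $B_1$ whose partial weights stay in the level $K$
alcove. The constant path leaves the alcove. We replace it by the billiard
trajectories obtained by reflecting it at the walls, and call these vacua. A
state is any restricted path that is a vacuum near each end. Put $N=2K$ for
$C^{(1)}_n$ and $N=K$ otherwise. We prove the following.
\begin{itemize}
\item The crystals $B_k$ $(1\le k\le N)$ define commuting invertible time
evolutions $T_k$ of the states.
\item There are solitons of lengths $l=1,\dots,N-1$. They are kinks between
vacua, labeled by the $B'_l$-edges of the level $K$ RSOS graph of $\gh_{n-1}$.
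Their velocity under $T_k$ is
\begin{equation}\label{eq:V}
V_{k,l}=\frac{N\min(k,l)-kl}{N-l}.
\end{equation}
\item Every state splits, as $t\to\pm\infty$, into solitons and bound states
of solitons of equal length.
\item For every state $\mathcal S=\mathcal R$, where $\mathcal R$ is now the
level $K$ face type combinatorial $R$ matrix of $\gh_{n-1}$.
\end{itemize}
As $K\to\infty$ we recover Theorems 3.1, 3.2 and Conjecture 3.3 of
\cite{HKT1}. The scattering theorems of \cite{FOY,HKOTY} are used only for the
statement on phases.

The proof identifies an RSOS state with the section of a ferromagnetic
space-time pattern along a tilted line of velocity $N$. The section lies in the
alcove when the soliton labels form a restricted path for $\gh_{n-1}$. The
hardest point is that every state is such a section, of a pattern whose
solitons are all slower than the line.

We rely on the factorization of the ferromagnetic time evolution into Weyl
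group operators \cite{HKT2}, and on the path model \cite{Li} in the form of
Pitman transforms \cite{BBO}. These transforms were applied to box and ball
systems in \cite{CKST,Ko}. In rank one, static particle decompositions of RSOS
paths are known \cite{Wa,JM}, as are solitons on a nonempty background
\cite{KMT}. We know of no earlier scattering theorem for restricted paths.

Section \ref{sec:ex} gives an example. Section \ref{sec:main} states and
proves the theorems, and Section \ref{sec:dis} contains some remarks. Appendix
\ref{app} proves the facts on the ferromagnetic automaton that we need for
general states.

\section{$A^{(1)}_2$ example}\label{sec:ex}

Take $\gh_n=A^{(1)}_2$ and $K=3$. A dominant weight is a triple
$(m_0,m_1,m_2)$ of nonnegative integers with sum $3$. The letters
$1,2,3\in B_1$ add $(-1,1,0)$, $(0,-1,1)$ and $(1,0,-1)$ to it. Up to
translation, a billiard ball launched in the direction of the letter $1$ traces
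one of the periodic paths
\[
(111222333)^\infty\ \text{ from }(3,0,0),\qquad
(113221332)^\infty\ \text{ from }(2,0,1).
\]
The initial straight line lies over the $A^{(1)}_1$ weight $(m_0+m_1,m_2)$. The
weights $(3,0)$ and $(0,3)$ give the first vacuum, while $(2,1)$ and $(1,2)$
give the second.

An element of $B_2$ is a carrier holding two letters. Under
$B_2\ot B_1\simeq B_1\ot B_2$ it picks up a letter $b$ and drops its largest
letter smaller than $b$, or its largest letter if none is smaller. In a vacuum,
a carrier holding the last two letters drops the older one. Thus $T_2$ shifts a
vacuum by two sites.

\begin{example}
The row at time $t$ is moved back by $2t$ sites, so that the vacua stand still.
Each row starts at $(2,0,1)$.
\begin{center}
\begin{tabular}{ll}
$t=0$&$\cdots11322133211322133211\underline{22}333111222\underline{3}133211322\cdots$\\
$t=3$&$\cdots11322133211322133211223331121322133211322\cdots$\\
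$t=6$&$\cdots11322133211322133211223133211322133211322\cdots$\\
$t=9$&$\cdots11322133211322133122132133211322133211322\cdots$\\
$t=12$&$\cdots11322133211323211322132133211322133211322\cdots$\\
$t=14$&$\cdots1132213321\underline{2}1332113221\underline{32}133211322133211322\cdots$
\end{tabular}
\end{center}
\end{example}

A kink of velocity $V_{2,2}=2$ overtakes one of velocity $V_{2,1}=1/2$. Read the
underlined letters $2,3$ as the letters $1,2$ of $A^{(1)}_1$. The collision is
then
\[
(2,1)\xrightarrow{\,11\,}(0,3)\xrightarrow{\,2\,}(1,2)
\quad\longmapsto\quad
(2,1)\xrightarrow{\,1\,}(1,2)\xrightarrow{\,12\,}(1,2).
\]
This is a face of the level $3$ $A^{(1)}_1$ model, given by
$11\ot2\simeq1\ot12$. The vacuum between the kinks has changed from the first
kind to the second.

\section{Level $K$ $U'_q(\gh_n)$ automaton}\label{sec:main}

\subsection{Theorems}\label{subsec:th}

We consider the following algebras, grouped as in \cite{HKOTY}. The ranks are
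such that $\gh_{n-1}$ belongs to the same series.
\begin{center}
\begin{tabular}{ll}
Type A:&$A^{(1)}_n\ (n\ge2)$,\\
Type I:&$A^{(2)}_{2n-1}\ (n\ge4)$, $B^{(1)}_n\ (n\ge4)$, $D^{(1)}_n\ (n\ge5)$,\\
Type II:&$C^{(1)}_n\ (n\ge3)$,\\
Type III:&$A^{(2)}_{2n}\ (n\ge2)$, $D^{(2)}_{n+1}\ (n\ge3)$.
\end{tabular}
\end{center}
The crystals $B_l$ \cite{KKM,HKKOT}, their highest elements $u_l$, the tensor
product rule and the injections $\imath_l:B'_l\to B_1^{\ot l}$ are as in
\cite{HKT1,HKOTY}. A prime refers to $\gh_{n-1}$. Elements of $B_1$ are called
letters, and those other than $0$ and $\phi$ are called extremal. The letters
$i$ and $\bar i$ have weights $\pm\epsilon_i$. For a weight $\xi$, we obtain
$\xi'$ by forgetting the $\epsilon_1$ coordinate.

We begin with the ferromagnetic automaton. Let $\PP$ be the set of sequences
$p=(b_j)_{j\in\Z}$ of letters with $b_j=1$ for $|j|\gg0$, and let $\tau$ be the
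right shift. The relation $u_k\ot p\simeq T_k(p)\ot u_k$ on long segments
defines commuting bijections $T_k$ of $\PP$. For large $k$, $T_k(p)$ is a fixed
element $T(p)$. See \cite{FOY} and \cite[Section 2]{HKOTY}. Put
\[
\omega(p)=\sum_j(\wt b_j-\epsilon_1),\qquad
|p|=\#\{j:b_j\ne1\}+\#\{j:b_j=\bar1\},
\]
and call $|p|$ the mass. We call $w\in\PP$ an \emph{$l$-wave} if
$T_kw=\tau^{\min(k,l)}w$ for all $k$. The constant sequence is included. The
functions $\veps'_0,\dots,\veps'_{n-1}$ on $\PP$ are defined in
\eqref{eq:hidden} below. The next proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{pr:wave}
\begin{enumerate}
\item For $p\in\PP$ there are $l$-waves $w^\pm_l$ $(l\ge1)$ such that $T^tp$ is
the juxtaposition of the $\tau^{lt}w_l^\pm$ for $\pm t\gg0$. We have
$|w_l^+|=|w_l^-|=m_l\,l$ with integers $m_l=m_l(p)$, almost all zero.
\item An $l$-wave $w$ of mass $ml$ has a label $\beta(w)\in(B'_l)^{\ot m}$ with
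$\wt\beta(w)=\omega(w)'$ and $\veps_i(\beta(w))=\veps'_i(w)$. If $w$ consists of
$\imath_l(b_1),\dots,\imath_l(b_m)$ placed far apart, then
$\beta(w)=b_1\ot\cdots\ot b_m$. For $m=1$ every $w$ has this form.
\item $\cdots\ot\beta(w_2^-)\ot\beta(w_1^-)\simeq
\beta(w_1^+)\ot\beta(w_2^+)\ot\cdots$.
\end{enumerate}
\end{proposition}

If $m_l(p)=0$ for all $l>k$, then $T_k=T$ on the orbit of $p$, since they agree
at large times and commute.

Now fix $K\ge1$. Let $E$ be the affine space of real weights of level $K$. The
coroots $h_0,\dots,h_n$ are affine functions on $E$, and the affine Weyl group
$W$ acts by $s_i\xi=\xi-h_i(\xi)\alpha_i$. The alcove is
$\Delta=\{h_i\ge0\text{ for all }i\}$. A \emph{height} is a point at which all
$h_i$ are integers. An element $b$ of a tensor product of $B_l$'s is
\emph{allowed} at the height $\lambda$ if $\veps_i(b)\le h_i(\lambda)$ for all
$i$. This says that its factors form a chain of edges of the level $K$ RSOS
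graphs, starting at $\lambda$. The combinatorial $R$ matrix preserves this
property. Its restriction to allowed elements is the \emph{face type}
combinatorial $R$ matrix. We use the same terms for $\gh_{n-1}$.

A \emph{path} $r$ consists of letters $b_j$ and heights $r(j)$, $j\in\Z$, with
$r(j)=r(j-1)+\wt b_j$. We extend it to a continuous map ${\mathbb R}\to E$. An
extremal letter is a straight step. The letter $0$ is half a step $\bar n$
followed by half a step $n$, and $\phi$ is half a step $1$ followed by half a
step $\bar1$. The minimum of $h_i(r)$ on $[j-1,j]$ is then
$h_i(r(j-1))-\veps_i(b_j)$. So all steps are allowed exactly when $r$ stays in
$\Delta$, and we call such a path \emph{restricted}. We set
$(\tau r)(x)=r(x-1)$.

Let $\Xi$ be the set of heights $\xi$ with $\xi'$ dominant of level $K$. For
$\xi\in\Xi$ put $L_\xi(x)=\xi+x\epsilon_1$, and let $\Omega_\xi(x)$ be the point
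of $\Delta$ in the $W$-orbit of $L_\xi(x)$. The \emph{vacuum} $\Omega_\xi$ is a
periodic restricted path. An integer $J$ is a \emph{cut point} of a vacuum if
the vacuum equals $\Omega_\xi$ for some $\xi$ with $L_\xi(J)\in\Delta$. Cut
points exist and recur periodically (Section \ref{subsec:data}). A \emph{state}
is a restricted path that agrees with a vacuum for $x\ll0$ and with a vacuum
for $x\gg0$.

\begin{theorem}\label{th:T}
Let $1\le k\le N$, and let $r$ be a state with letters $b_j$. For a cut point
$J$ of its left vacuum, put $v_J=u_k$ and
\[
v_{j-1}\ot b_j\simeq b^*_j\ot v_j\qquad(j>J).
\]
For each $j$, the elements $v_j$ and $b_j^*$ are independent of $J\ll0$. The
letters $b_j^*$ and the heights $r(j)-\wt v_j$ form a state $T_kr$, and $v_j$ is
allowed at $(T_kr)(j)$. The maps $T_1,\dots,T_N$ are commuting bijections of
the set of states.
\end{theorem}

Thus $r$ and $T_kr$ are joined by a row of level $K$ faces. For $\xi\in\Xi$ put
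\[
\PP_\xi=\{p\in\PP\mid m_l(p)=0\ (l\ge N),\ \
\veps'_i(p)\le h'_i(\xi)\ (0\le i<n)\}.
\]

\begin{theorem}\label{th:bij}
Formula \eqref{eq:Phi} defines a bijection $\Phi_\xi$ from $\PP_\xi$ onto the
set of states with left vacuum $\Omega_\xi$. The right vacuum of $\Phi_\xi(p)$
is $\Omega_{\xi+\omega(p)}$, and
\[
T_k\Phi_\xi(p)=\Phi_{\xi-k\epsilon_1}(T_kp)\qquad(1\le k\le N).
\]
\end{theorem}

If $l<N$ and $w\in\PP_\xi$ is an $l$-wave, we call $\Phi_\xi(w)$ an
\emph{$l$-kink} with label $\beta(w)$. It is a \emph{soliton} if $|w|=l$, and a
bound state of $m$ solitons if $|w|=ml>l$. By Theorem \ref{th:bij} it is a
vacuum only if $|w|=0$.

\begin{theorem}\label{th:one}
Let $l<N$. An $l$-wave $w$ lies in $\PP_\xi$ if and only if $\beta(w)$ is allowed
at $\xi'$. In particular, the labels of solitons of length $l$ are exactly the
$B'_l$-edges of the level $K$ RSOS graph of $\gh_{n-1}$. Every $l$-kink $r$
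satisfies
\[
T_k^{\,\kappa(N-l)}r=\tau^{\,\kappa(N\min(k,l)-kl)}r\qquad(1\le k\le N),
\]
where $\kappa=n+1$ in type A and $\kappa=2$ otherwise.
\end{theorem}

\begin{theorem}\label{th:S}
Let $N\ge2$ and let $r=\Phi_\xi(p)$ be any state. Choose $k<N$ with $m_l(p)=0$ for
$l>k$; the choice $k=N-1$ is always possible. Put
\[
\eta_l^-=\xi+\sum_{j>l}\omega(w_j^-),\qquad
\eta_l^+=\xi+\sum_{j<l}\omega(w_j^+).
\]
\begin{enumerate}
\item The $l$-kinks $r_l^\pm=\Phi_{\eta_l^\pm}(w_l^\pm)$ are defined. For
$\pm t\gg0$ we have
\[
(T_k^tr)(x)=(T_k^tr_l^\pm)(x)
\]
whenever $V_{k,l}t$ is nearest to $x$ among $V_{k,1}t,\dots,V_{k,k}t$. Every
such chain of incoming kinks $r^-_k,\dots,r^-_1$ comes from exactly one $r$.
\item The labels of $r_k^-,\dots,r_1^-$ and those of $r_1^+,\dots,r_k^+$ form two
chains of level $K$ edges from $\xi'$ to $\xi'+\omega(p)'$. The second is the
image of the first under the face type combinatorial $R$ matrices of
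$\gh_{n-1}$.
\item If all $m_l\le1$, the same holds with the phases included.
\end{enumerate}
\end{theorem}

In (3) a soliton carries the element $z^\gamma b$ of the affinization of $B'_l$
that \cite{HKOTY} attach to its wave. If $\imath_l(b)$ starts at the site $j$,
then $\gamma=-j$. In type III, $\gamma=-2j$, or $-2j-1$ if the first letter is
$\phi$. The energy of $u_l\ot u_k$ is normalized to $2\min(l,k)$, and to twice
this in type III.

When all $h_i(\xi)$ tend to infinity, $\Phi_\xi(p)$ has the letters of $p$ on any
given finite interval, as is seen from \eqref{eq:crit} below. All labels become
allowed, and $V_{k,l}\to\min(k,l)$. In this sense the ferromagnetic automaton is
the case $K=\infty$.

\subsection{Data on crystals and alcoves}\label{subsec:data}

We use coordinates $\xi_1,\dots,\xi_n$ on $E$. In type A we use
$\xi_1,\dots,\xi_{n+1}$ modulo a common shift. Then $h_i=\xi_i-\xi_{i+1}$ for
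$1\le i<n$, and also for $i=n$ in type A. Otherwise $h_n$ is $\xi_{n-1}+\xi_n$
for $D^{(1)}_n$, $2\xi_n$ for $B^{(1)}_n$ and $D^{(2)}_{n+1}$, and $\xi_n$ in the
remaining cases. We have $h'_i=h_{i+1}$ for $1\le i<n$. The other data are
\[
\begin{array}{c|c|c|c}
&h_0&h_0'&(i_1,\dots,i_d)\\\hline
\text{A}&K-\xi_1+\xi_{n+1}&K-\xi_2+\xi_{n+1}&(0,n,n-1,\dots,1)\\
\text{I}&K-\xi_1-\xi_2&K-\xi_2-\xi_3&(0,\mathbf j,1)\\
\text{II}&K-\xi_1&K-\xi_2&(0,1,\mathbf j,1)\\
\text{III}&K-2\xi_1&K-2\xi_2&(0,1,\mathbf j,1)
\end{array}
\]
Here $\mathbf j=(2,\dots,n-1,n,n-1,\dots,2)$, except that
$\mathbf j=(2,\dots,n-1,n,n-2,\dots,2)$ for $D^{(1)}_n$. Extend $i_m$ to $m\in\Z$
with period $d$. Put $D=nd$ in type A and $D=2d$ otherwise, and let
$\theta=\kappa/D$. Direct multiplication gives
\begin{equation}\label{eq:transl}
s_{i_D}\cdots s_{i_1}\xi=\xi-\kappa N\epsilon_1.
\end{equation}
Hence every vacuum has period $\kappa N$.

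The mirrors of $W$ are the hyperplanes $\xi_i-\xi_j\in N\Z$ and, outside type A,
$\xi_i+\xi_j\in N\Z$. Except for $A^{(1)}_n$ and $D^{(1)}_n$ there are also the
mirrors $\xi_i\in K\Z$ in types I and II, or $2\xi_i\in K\Z$ in type III. So the
mirrors parallel to $\epsilon_1$ are those of $\gh_{n-1}$ at level $K$, and the
prism $\{h'_i\ge0\text{ for all }i\}$ is one of their chambers.

The point of $L_\xi$ whose first two coordinates are equal lies in $\Delta$,
unless we are in type I and $2\xi_2>K$. In that case replace $\xi$ by
$s_{i_d}\cdots s_{i_1}\xi$, which gives the same vacuum and has second coordinate
$K-\xi_2$. Thus cut points exist.

A \emph{word} is a sequence of letters that equal a fixed extremal letter $a$,
its background, outside a finite set, its support. Its mass and $\omega$ are
defined as before, with $a$ in place of $1$. So is $T_k$, with the extremal
element of $B_k$ of weight $k\wt a$ as carrier. A \emph{free path} is a path whose
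letters form a word. It coincides with straight lines, its asymptotes, near
$\pm\infty$. On a free path $T_k$ acts on the letters and replaces each asymptote
$L$ by $\tau^kL$.

If $\langle h_i,\wt a\rangle<0$, the Pitman transform of a free path $\nu$ is
\begin{equation}\label{eq:Pit}
S_i\nu=\nu+g\,\alpha_i,\qquad
g(x)=-\min_{y\le x}h_i(\nu(y))=\min_{y\ge x}h_i(S_i\nu(y)).
\end{equation}
It reflects both asymptotes by $s_i$. On the letters it is $\et_i^{\max}$, and its
inverse is $\ft_i^{\max}$; see \cite[Section 2]{BBO}. The function $g$ is
continuous and nondecreasing. The minima in \eqref{eq:Pit} are attained within a
distance of $x$ that is bounded in terms of the mass. We refer to this as
\emph{locality}.

If $\langle h_i,\wt a\rangle=0$, we call $i$ \emph{neutral}. Then $\et_i,\ft_i$
act on words through any long segment. A \emph{move} is an operator $S_i^{\pm1}$,
or a neutral $\et_i$ or $\ft_i$ with nonzero result. Moves preserve the mass and
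commute with $\tau$ and $T_k$. To see the last point, apply them to
$u\ot p\simeq T_kp\ot u$, where $u$ is the carrier. For neutral $i$ we have
$\veps_i(u)=\vphi_i(u)=0$. For $S_i$ all four factors have $\vphi_i=0$, so
$\et_i^{\max}$ acts on each of them. On a juxtaposition of distant words,
$S_i^{\pm1}$ acts on each piece, and the neutral operators act by the tensor
product rule.

Let $S=S_1S_2$ in type I and $S=S_1$ otherwise. For $p\in\PP$ the word $S^{-1}p$
has background $3$ or $2$, respectively, and $0$ is neutral. We define
\begin{equation}\label{eq:hidden}
\et'_0=S\et_0S^{-1},\quad \veps'_0(p)=\veps_0(S^{-1}p),\qquad
\et'_i=\et_{i+1},\quad \veps'_i=\veps_{i+1}\quad(1\le i<n),
\end{equation}
and $\ft'_i$ likewise.

For a free path $\nu=\nu^{(0)}$ with letters $p\in\PP$, define $\nu^{(m)}$ and
$g_m$ for all $m\in\Z$ by
\[
\nu^{(m)}=S_{i_m}\nu^{(m-1)}=\nu^{(m-1)}+g_m\alpha_{i_m}.
\]
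The backgrounds $a_m$ run through a cycle of length $d$ in $B_1$. Put
$c_m=\langle h_{i_m},\wt a_m\rangle\in\{1,2\}$ and $\gamma_m=g_m/c_m$. The
factorization theorem of \cite{HKT2} writes $T$ as a product of $D/\kappa$
consecutive operators $S_{i_m}$ and a diagram automorphism of order dividing
$\kappa$, up to the order of adjacent commuting factors. We use it in the form
\begin{equation}\label{eq:fact}
\text{the letters of }\nu^{(D)}\text{ are }T^\kappa p.
\end{equation}
Hence the wave $w_l^\pm$ appears in $\nu^{(m)}$, $\pm m\gg0$, at the position
$l\theta m+O(1)$.

For a straight line we have $\gamma_m(x)=x-x_m$, where $x_{m+D}=x_m+\kappa N$ by
\eqref{eq:transl}. In general the distance of $\nu^{(m)}$ from its left asymptote
is bounded in terms of the mass. If the left asymptote of $\nu$ is $\tau^sL_\xi$,
we therefore have
\begin{equation}\label{eq:est}
\gamma_m(x)=x-s-N\theta m+O(1),
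\end{equation}
with a bound depending only on $\xi$ and the mass.

Call $m$ and $m+1$ \emph{twins} if $\alpha_{i_m}\perp\alpha_{i_{m+1}}$. This occurs
only for the nodes $1,0$ in type I and $n-1,n$ in $D^{(1)}_n$. Write $m\prec m'$
if $m<m'$ and they are not twins. A \emph{stage} is a nonempty proper order ideal
$A$ of $(\Z,\prec)$. It is either $\Z_{\le m}$, or $\Z_{\le m-1}\cup\{m+1\}$ for
twins $m,m+1$. We set $\nu^A=\nu^{(m)}$ or $S_{i_{m+1}}\nu^{(m-1)}$ accordingly.
The operators for twins do not affect each other's function $g$. Hence
\[
\nu^{A\cup\{m\}}=S_{i_m}\nu^A=\nu^A+g_m\alpha_{i_m}
\]
whenever $m$ is minimal in $\Z\setminus A$.

Let $a_A$ be the background of $\nu^A$, and let $w_A\in W$ be the product of the
reflections applied to the asymptotes. The table gives the following facts. We
have $\langle h_i,\wt a_A\rangle>0$ exactly when $i=i_m$ with $m$ maximal in $A$,
and $\langle h_i,\wt a_A\rangle<0$ exactly when $i=i_m$ with $m$ minimal in
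$\Z\setminus A$. We call these $m$ the \emph{extreme indices} of $A$. Two stages
have the same background exactly when they differ by a translation in $d\Z$.

\subsection{The folding map}\label{subsec:fold}

A free path $\nu$ with background $1$ is \emph{admissible} if
$h_i(\nu^A(x))\ge0$ for all $x$, all stages $A$ and all $i$ neutral for $a_A$.

\begin{lemma}\label{lem:adm}
A free path with letters $p\in\PP$ and left asymptote $L_\xi$ is admissible if and
only if $\veps'_i(p)\le h'_i(\xi)$ for $0\le i<n$.
\end{lemma}

\begin{proof}
Let $p^A$ be the word of $\nu^A$. For neutral $i$ the minimum of $h_i(\nu^A)$ is
$h_i(w_A\xi)-\veps_i(p^A)$.

As $A$ grows, the alcove $w_A^{-1}\Delta$ crosses only mirrors transversal to
$\epsilon_1$, and always in the direction of $\epsilon_1$. So it stays in the
prism, and the corresponding products of reflections are reduced. For neutral
$i$, the wall $h_i\circ w_A=0$ of this alcove is parallel to $\epsilon_1$, so it
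is a wall of the prism. Thus $h_i\circ w_A$ is one of $h'_0,\dots,h'_{n-1}$. Each
of them occurs at the stage used for it in \eqref{eq:hidden}. It remains to show
that $h_i\circ w_A=h_j\circ w_B$ implies $\veps_i(p^A)=\veps_j(p^B)$.

By \eqref{eq:transl}, replacing $B$ by $B+D$ does not change $h_j\circ w_B$.
Comparing both stages with a much higher one, we may assume $A\subset B$. Put
$w=w_Bw_A^{-1}$. Then $h_j\circ w=h_i$, so $s_jw=ws_i$, and this element is longer
than $w$. The operators $\et^{\max}_i$ satisfy the braid relations
\cite[Theorem 2.4]{BBO}. Hence $\et_j^{\max}S_wp^A=S_w\et_i^{\max}p^A$, where $S_w$
is the product taking $p^A$ to $p^B$. The operator $S_w$ acts on $\omega$ by the
linear part of $w$, which sends $\alpha_i$ to $\alpha_j$. Comparing $\omega$ on the
two sides gives the claim.
\end{proof}

It follows that $T_k^{\pm1}$ preserves admissibility. A juxtaposition of distant
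pieces is admissible if and only if each piece is, with the heights it inherits.
By definition, admissibility is also preserved by $\nu\mapsto\nu^{(\pm d)}$.

\begin{lemma}\label{lem:mono}
If $\nu$ is admissible and $m\prec m'$, then $\gamma_m\ge\gamma_{m'}$.
\end{lemma}

\begin{proof}
We may assume that $m$ is maximal in a stage $A$ and $m'$ is minimal outside it.
Put $i=i_m$ and $j=i_{m'}$. By the table, either $i$ is neutral at $A\cup\{m'\}$,
or $j$ is neutral at $A\setminus\{m\}$.

In the first case $c_m+c_{m'}\langle h_i,\alpha_j\rangle=0$, so
\[
0\le h_i(\nu^{A\cup\{m'\}}(y))=h_i(\nu^A(y))-c_m\gamma_{m'}(y).
\]
Taking the minimum over $y\ge x$ gives $g_m(x)\ge c_m\gamma_{m'}(x)$. In the second
case $c_{m'}+c_m\langle h_j,\alpha_i\rangle=0$, so
\[
0\le h_j(\nu^{A\setminus\{m\}}(y))=h_j(\nu^A(y))+c_{m'}\gamma_m(y).
\]
Taking the minimum over $y\le x$ gives $g_{m'}(x)\le c_{m'}\gamma_m(x)$.
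\end{proof}

Let $\nu$ be admissible. We say that $x$ \emph{belongs to} the stage $A$ if
$g_m(x)\ge0$ for $m\in A$ and $g_m(x)\le0$ for $m\notin A$. By Lemma \ref{lem:mono}
and \eqref{eq:est}, every $x$ belongs to some stage, and it suffices to test the
extreme indices. By \eqref{eq:Pit} the test reads
\begin{equation}\label{eq:crit}
\begin{aligned}
h_i(\nu^A)&\ge0\ \text{ on }[x,\infty)&&\text{if }\langle h_i,\wt a_A\rangle>0,\\
h_i(\nu^A)&\ge0\ \text{ on }(-\infty,x]&&\text{if }\langle h_i,\wt a_A\rangle<0.
\end{aligned}
\end{equation}
Write $(g)_+=\max(g,0)$, and define
\begin{equation}\label{eq:Phi}
\Phi(\nu)=\nu^A+\sum_{m\notin A}(g_m)_+\alpha_{i_m}
+\sum_{m\in A}(-g_m)_+\alpha_{i_m}.
\end{equation}
The sums are locally finite, and the result is independent of $A$. If $x$ belongs
to $A$, then $\Phi(\nu)(x)=\nu^A(x)$. This point lies in $\Delta$ by
\eqref{eq:crit} and admissibility. In view of \eqref{eq:est}, $\Phi(\nu)$ is the
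tilted section described in Section \ref{sec:intro}. Clearly
\begin{equation}\label{eq:sym}
\Phi(L_\xi)=\Omega_\xi,\qquad \Phi(\nu^{(d)})=\Phi(\nu),\qquad
\Phi(\tau\nu)=\tau\Phi(\nu).
\end{equation}
We put $\Phi_\xi(p)=\Phi(\nu)$, where $\nu$ has letters $p$ and left asymptote
$L_\xi$.

\begin{lemma}\label{lem:Y}
Let $\nu$ be admissible, and put
$Y_A=\Phi(\nu)-\sum_{m\notin A}(g_m)_+\alpha_{i_m}$.
\begin{enumerate}
\item If $m$ is minimal outside $A$ and $i=i_m$, then
\[
(g_m(x))_+=\Bigl(-\min_{y\le x}h_i(Y_A(y))\Bigr)_+
=\min_{y\ge x}h_i(Y_{A\cup\{m\}}(y)).
\]
\item $\Phi(\nu)$ is a restricted path.
\item Suppose that $x$ belongs to $A$. Then the restriction of $\nu^A$ to
$[x,\infty)$ determines $\Phi(\nu)$ on $[x,\infty)$ and all $(g_m)_+$ with
$m\notin A$. Its restriction to $(-\infty,x]$ determines $\Phi(\nu)$ there and all
$(-g_m)_+$ with $m\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
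(1) Suppose $g_{m'}(y)\ge0$ for all $m'\prec m$. By \eqref{eq:Phi}, only a twin of
$m$ can contribute to $Y_A(y)-\nu^A(y)$, so $h_i(Y_A(y))=h_i(\nu^A(y))$. Otherwise
Lemma \ref{lem:mono} shows that $g_{m''}(y)<0$ for all $m''\notin A$. Then
$Y_A(y)=\Phi(\nu)(y)\in\Delta$ and $h_i(\nu^A(y))\ge-g_m(y)>0$. So $h_i(Y_A)$ and
$h_i(\nu^A)$ have the same negative part, which gives the first equality.

Put $G=(g_m)_+$. For $y\ge x$ we have
\[
h_i(Y_{A\cup\{m\}}(y))=h_i(Y_A(y))+2G(y)\ge G(y)\ge G(x).
\]
Equality holds at the last $y$ with $G(y)=G(x)$. This gives the second equality.

(2) On a bounded interval, $Y_A=\nu^A$ for low stages and $Y_A=\Phi(\nu)$ for high
stages. The function $G$ is integral at integers. By (1), the passage from $Y_A$
to $Y_{A\cup\{m\}}$ applies $\et_i^{\,G(j)-G(j-1)}$ to the $j$-th letter. So
$\Phi(\nu)$ is a path, and we have seen that it lies in $\Delta$.

(3) On $[x,\infty)$ we have $Y_A=\nu^A$, and $(g_m)_+$ vanishes on $(-\infty,x]$ for
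$m\notin A$. Now apply the first equality in (1) repeatedly. Formula
\eqref{eq:Pit}, Lemma \ref{lem:mono} and \eqref{eq:Phi} are unchanged if we reverse
$x$, the order of the indices and the signs of the $g_m$. So the second assertion
has the same proof.
\end{proof}

\subsection{Proof of Theorems \ref{th:T} and \ref{th:bij}}\label{subsec:bij}

Call a free path \emph{slow} if its word has $m_l=0$ for all $l\ge N$. Part I shows
that slow admissible paths give states, and finds when two give the same one. Part
II shows that all states arise. Part III treats the time evolution.

\medskip\noindent\emph{Part I.}

\begin{lemma}\label{lem:inj}
Let $\nu$ be slow and admissible, with asymptotes $L_\pm$.
\begin{enumerate}
\item $\Phi(\nu)(x)=\Phi(L_\pm)(x)$ for $\pm x\gg0$.
\item Among slow admissible paths, $\nu$ is determined by $\Phi(\nu)$ and $L_+$.
\item If admissible lines $L,L^*$ have the same image under $\Phi$, then
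$L^*=L^{(jd)}$ for a unique $j\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\gg0$ the support of $\nu^{(m)}$ lies to the left of $(N-1)\theta m+O(1)$,
while the zeros of $g_m$ lie at $N\theta m+O(1)$. Near these zeros and to their
right, $\nu^{(m)}$ and $g_m$ are therefore those of $L_+$. The situation for
$m\ll0$ is symmetric. This gives (1).

It also shows that $\Phi(\nu)$ and $L_+$ determine $Y_A$ for high stages. By the
second equality in Lemma \ref{lem:Y}(1) they determine every $Y_A$. For
$A=\Z_{\le m}$ with $m\ll0$, we have $Y_A=\nu^A$ to the right of $N\theta m+O(1)$.
This half line contains the support of $\nu^A$, which proves (2).

For (3), take an interval whose points belong to a stage $A$ for $L$ and to a stage
$B$ for $L^*$. Then $L^A=(L^*)^B$. Hence $a_A=a_B$, so $A=B+jd$ and
$L^*=L^{(jd)}$. The integer $j$ is unique by \eqref{eq:transl}.
\end{proof}

Moves preserve the numbers $m_l$. It follows that two slow admissible paths have the
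same image exactly when they are related by $\nu\mapsto\nu^{(jd)}$. In particular
$\Phi_\xi$ is injective on $\PP_\xi$, and its values are states with the vacua
stated in Theorem \ref{th:bij}.

\medskip\noindent\emph{Part II.}
We must control the $N$-waves, which travel parallel to the tilted line. For real
$s$, replacing $\nu$ by $\nu-s\epsilon_1$ replaces every $\gamma_m$ by $\gamma_m-s$.
Formula \eqref{eq:Phi} still defines a curve in $\Delta$, whose velocities are
weights of extremal letters. We say that $s$ is \emph{occupied} at the stage $A$ if
some $x$ belongs to both $A$ and $A+d$ for $\nu-s\epsilon_1$.

\begin{lemma}\label{lem:occ}
Let $\nu$ be admissible, and write $\{x:\gamma_m(x)=s\}=[G_m,X_m]$.
\begin{enumerate}
\item If $s$ is occupied at $A$, then $G_{m+d}\le X_m$ for all $m\notin A$.
\item If the word of $\nu$ is an $N$-wave and $G_m<X_m$ for some $m$, then $s$ is
occupied at arbitrarily low stages.
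\end{enumerate}
\end{lemma}

\begin{proof}
Replace $\nu$ by $\nu-s\epsilon_1$, so that $s=0$, and put $\lambda=\Phi(\nu)$. Both
$G_m$ and $X_m$ are nondecreasing along $\prec$. Each of them belongs to a stage
outside which $m$ is minimal. The running minimum in \eqref{eq:Pit} is attained at
both ends of a level set. Hence
\begin{equation}\label{eq:touch}
h_{i_m}(\lambda(G_m))=h_{i_m}(\lambda(X_m))=0.
\end{equation}

(1) Let $x$ belong to $A$ and $A+d$. Then $G_{m+d}\le x$ for $m\in A$, and $x\le X_m$
for $m\notin A$. We use induction on $m\notin A$, and put $y=X_m$. For every
$m'\prec m$ we have $G_{m'+d}\le y$, either by these inequalities or by induction.
Suppose that $g_{m+d}(y)<0$. Then $y$ belongs to the stage
$B=\{m':g_{m'}(y)\ge0\}$, and $m+d$ is minimal outside $B$. Since $i_{m+d}=i_m$,
\[
h_{i_m}(\lambda(y))=h_{i_m}(\nu^B(y))\ge-g_{m+d}(y)>0.
\]
This contradicts \eqref{eq:touch}.

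(2) By \eqref{eq:transl} and \eqref{eq:fact}, $\nu^{(D)}=\tau^{\kappa N}\nu$. So
$\lambda$ has period $\kappa N$, and $G_m$ and $X_m$ increase by $\kappa N$ when $m$
increases by $D$. Put $B(x)=\{m:G_m\le x\}$ and $\pi(x)=w_{B(x)}^{-1}\lambda(x)$. The
curve $\pi$ is continuous by \eqref{eq:touch}, and
\[
\pi(x+\kappa N)=\pi(x)+\kappa N\epsilon_1.
\]
All its velocities have the same length as $\epsilon_1$, so $\pi$ is a straight line.
Thus the velocity of $\lambda$ at a generic $x$ is $\wt a_{B(x)}$. The same argument
applies to $A(x)=\{m:X_m\le x\}$.

For a generic $x\in(G_m,X_m)$, the stages $A(x)\subsetneq B(x)$ therefore have the
same background. Hence $A(x)+d\subset B(x)$. The point $x$ belongs to $A(x)$, to
$B(x)$ and to every stage between them. So $s$ is occupied at $A(x)$, and by
periodicity at all $A(x)-jD$.
\end{proof}

Let $r$ be a state. Take cut points $J_-\ll0\ll J_+$ of its two vacua, with the
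corresponding lines $L_\pm$. Let $r[J_-,J_+]$ be the free path equal to $L_-$ on
$(-\infty,J_-]$, to $r$ on $[J_-,J_+]$ and to $L_+$ on $[J_+,\infty)$.

\begin{proposition}\label{pr:trunc}
Let $\rho=r[J_-,J_+]$. For $m\ll0$, the path $\rho^{(m)}$ is the juxtaposition of
$\mu^{(m)}$ on the left and $\nu^{(m)}$ on the right, where $\mu$ is an $N$-wave and
$\nu$ is slow and admissible. We have $\Phi(\nu)=r$. The path $\mu$ is determined by
$L_-$ and the left asymptote $L_0$ of $\nu$, in a way that commutes with $\tau$.
\end{proposition}

\begin{proof}
For $i\ge2$ the function $h_i$ is constant on the two rays of $\rho$, so
$h_i(\rho)\ge0$. Going back from $J_\pm$, the vacuum agrees with $L_\pm$ until it
meets the wall $h_1=0$. So we may move both junctions back to these points. By
\eqref{eq:Pit}, $S_1^{-1}$ reflects the two rays and fixes the part between them. In
type I the same reasoning then applies to $S_2^{-1}$. Thus $S^{-1}\rho$ is a piece of
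$r$ with two rays attached, on which $h_0$ is constant. By Lemma \ref{lem:adm},
$\rho$ is admissible.

By \eqref{eq:crit}, all points of $[J_-,J_+]$ belong to $\Z_{\le0}$. Comparing $\rho$
with $L_\pm$ by Lemma \ref{lem:Y}(3), we get $\Phi(\rho)=r$ and
\begin{equation}\label{eq:rays}
(g^\rho_m)_+=(g_m^{L_+})_+\quad(m>0),\qquad
(-g^\rho_m)_+=(-g_m^{L_-})_+\quad(m\le0).
\end{equation}
By \eqref{eq:Phi} and \eqref{eq:est} it follows that, for $m\ll0$, $\rho^{(m)}$ equals
$L_-^{(m)}$ to the left of $N\theta m+O(1)$. So $\rho$ has no wave of length $l>N$.

Proposition \ref{pr:wave}(1) now gives the decomposition into $\mu$ and $\nu$, and both
are admissible. For $m\ll0$, the data $\rho^{(m)}$ and $g_m^\rho$ are those of $\mu$ to
the left of $(N-\frac12)\theta m$, and those of $\nu$ to the right of it.

Let $s>0$. By \eqref{eq:rays}, the sets $\{\gamma^\rho_m=s\}$, $m>0$, are single points
tending to infinity. By Lemma \ref{lem:occ}(1), $s$ is not occupied for $\rho$ at any
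stage. So it is not occupied for $\mu$ at low stages. By Lemma \ref{lem:occ}(2), each
$g_m^\mu$ is strictly increasing to the right of its last zero $X_m$.

Fix $x$ and put $A=\{m:X_m\le x\}$. On $[x,\infty)$, each step $S_{i_m}$ with $m\in A$
acts on $\mu$ as the reflection $s_{i_m}$. By \eqref{eq:transl}, $\mu^{A-D}$ and $\mu^A$
have the same velocity there. But $\mu^{A-D}(y)=\mu^A(y+\kappa N)$. So the velocity of
$\mu^A$ on $[x,\infty)$ is periodic, and being eventually constant, it is constant. That
is,
\[
\mu^A=L_0^A\quad\text{on }[x,\infty).
\]
The point $x$ belongs to $A$ for $\mu$. It also belongs to $A$ for $L_0$, since
$L_0^A(x)\in\Delta$. If $x\ll0$, it therefore belongs to $A$ for $\rho$ and for $\nu$,
and $\rho^A=\nu^A$ on $[x,\infty)$. Lemma \ref{lem:Y}(3) gives $\Phi(\nu)=r$ on
$[x,\infty)$, hence everywhere.

The same lemma gives $\Phi(\mu)=\Phi(L_0)$ and $(g_m^\mu)_+=(g_m^{L_0})_+$ for all $m$.
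By \eqref{eq:rays}, $(-g_m^\mu)_+=(-g_m^{L_-})_+$ for $m\ll0$. So \eqref{eq:Phi}
expresses $\mu^A$ at a low stage through $L_0$ and $L_-$.
\end{proof}

If the left vacuum of $r$ is $\Omega_\xi$, then some $\nu^{(jd)}$ has left asymptote
$L_\xi$, by Lemma \ref{lem:inj}(3). Thus $\Phi_\xi$ is surjective.

\medskip\noindent\emph{Part III.}
Keep the notation of Proposition \ref{pr:trunc}, and let $k\le N$. Put
$r^*=\Phi(T_k\nu)$. By Part I this state depends only on $r$, because $T_k$ commutes with
moves. We claim that for $J_\pm$ far enough out
\begin{equation}\label{eq:Ttrunc}
T_k\bigl(r[J_-,J_+]\bigr)=r^*[J_-+k,J_++k].
\end{equation}
At low stages the left side splits into $T_k\mu=\tau^k\mu$ and $T_k\nu$. Apply
Proposition \ref{pr:trunc} to the right side. Its slow part has image $r^*$ and right
asymptote $\tau^kL_+$, so it is $T_k\nu$ by Lemma \ref{lem:inj}(2). Its $N$-wave is
determined by $\tau^kL_-$ and $\tau^kL_0$, so it is $\tau^k\mu$. This proves
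\eqref{eq:Ttrunc}.

Take $J=J_-$ in Theorem \ref{th:T}. For $J_-+k<j\le J_+$, the elements $v_j$ and $b_j^*$
are those occurring in \eqref{eq:Ttrunc}. So $b_j^*$ and $r(j)-\wt v_j$ are the letters
and heights of $r^*$. The inverse $R$ matrix recovers $v_j$ from the output to the right
of $j$, so $v_j$ does not depend on $J_-$.

It remains to see that $v_j$ is allowed. For $i\ne0$, use
\[
v_j\ot(\text{input after }j)\simeq(\text{output after }j)\ot u_k.
\]
Here $\veps_i(u_k)=0$, and $h_i\ge0$ on the output path after $j$. Hence
$\veps_i(v_j)\le h_i(r^*(j))$. For $i=0$, use
\[
u_k\ot(\text{input up to }j)\simeq(\text{output up to }j)\ot v_j.
\]
Here $\vphi_0(u_k)=0$, and $h_0\ge0$ on the input path up to $j$. Hence
$\vphi_0(v_j)\le h_0(r(j))$, which is equivalent to $\veps_0(v_j)\le h_0(r^*(j))$.

We have shown that $T_k\Phi(\nu)=\Phi(T_k\nu)$. Invertibility and commutativity are
inherited from $\PP$. Theorems \ref{th:T} and \ref{th:bij} are proved.\hfill$\square$

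\subsection{Proof of Theorems \ref{th:one} and \ref{th:S}}

\begin{proof}[Proof of Theorem \ref{th:one}]
The statements on labels follow from Proposition \ref{pr:wave}(2). For an $l$-wave
$w\in\PP_\xi$ write $[x,y]=\Phi_{\xi-x\epsilon_1}(\tau^yw)$. By \eqref{eq:transl},
\eqref{eq:fact} and \eqref{eq:sym},
\[
[x+1,y+1]=\tau[x,y],\qquad [x+\kappa N,y+\kappa l]=[x,y].
\]
Put $c=\min(k,l)$. Theorem \ref{th:bij} gives $T_k^t[0,0]=[kt,ct]$. For $t=\kappa(N-l)$
we have
\[
(kt,ct)=\kappa(Nc-kl)\,(1,1)+(k-c)\,(\kappa N,\kappa l),
\]
and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:S}]
Let $\nu$ and $\nu_l^\pm$ be the free paths attached to $(\xi,p)$ and
$(\eta_l^\pm,w_l^\pm)$. For $\pm t\gg0$, the path $T_k^t\nu$ is the juxtaposition of the
$T_k^t\nu_l^\pm$. So $\nu$ is admissible if and only if all $\nu_l^-$ are, and if and only
if all $\nu_l^+$ are. Any family of waves $w_l^-$ comes from exactly one $p$, obtained by
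juxtaposing them at a time $t\ll0$. This proves the first and last assertions of (1).

Let $t\gg0$ and $x\ge0$. Let $x$ belong to the stage $A$ for $T_k^t\nu$, and put
$m=\max A$ and $\sigma=t+\theta m$. By \eqref{eq:est} we have $x=kt+N\theta m+O(1)$,
uniformly in $x$ and $t$. Hence, for $l\le k$,
\[
\sigma=\frac{x+(N-k)t}{N}+O(1),\qquad
x-l\sigma=\frac{N-l}{N}\,(x-V_{k,l}t)+O(1).
\]
In particular $\sigma$ is large. By \eqref{eq:fact}, $(T_k^t\nu)^A$ is the juxtaposition
of the $(T_k^t\nu_l^+)^A$, which are located at $l\sigma+O(1)$.

We have $0<V_{k,1}<\dots<V_{k,k}$. Suppose that $V_{k,l}t$ is nearest to $x$. Then the
shorter waves lie far to the left of $x$, and the longer ones far to the right. So
$(T_k^t\nu)^A$ and $(T_k^t\nu_l^+)^A$ agree on a long interval around $x$. By locality,
$x$ belongs to $A$ for $T_k^t\nu_l^+$ too. Hence $(T_k^tr)(x)=(T_k^tr_l^+)(x)$.

At $x=0$ all the waves lie far to the right. By Lemma \ref{lem:Y}(3), both $T_k^tr$ and
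$T_k^tr_1^+$ then equal $\tau^{kt}\Omega_\xi$ on $(-\infty,0]$. This proves (1) for
$t\gg0$, and the case $t\ll0$ is its mirror image.

By Theorem \ref{th:one}, $\beta(w_l^\pm)$ is allowed at $(\eta_l^\pm)'$, and its weight is
$\omega(w_l^\pm)'$. So the labels form two chains of edges, and (2) follows from
Proposition \ref{pr:wave}(3). For distinct lengths, the map $(w_l^-)\mapsto(w_l^+)$ is the
combinatorial $R$ matrix of the affinized crystals, by \cite{FOY} and the main theorem of
\cite{HKOTY} with its corollary. This gives (3).
\end{proof}

\section{Discussion}\label{sec:dis}

At $q=0$ the algebra $\gh_{n-1}$ has the same origin in the vertex and the RSOS models.
Its mirrors are those parallel to the ferromagnetic direction. They give the operators
\eqref{eq:hidden} that commute with the dynamics, and they bound the prism whose lines
fold to the vacua. This is also why $\gh_{n-1}$ occurs at the same level $K$.

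If $C$ is the Cartan matrix of $A_{N-1}$, then $V_{k,l}=(C^{-1})_{kl}/(C^{-1})_{1l}$. This
number also solves $V=\min(k,l)-2l\varrho\,(k-V)$ with $\varrho=1/(2N)$. That is the
effective speed equation \cite{FNRW} of a box and ball soliton in a close packed train of
$N$-solitons. The wave $\mu$ of Proposition \ref{pr:trunc} plays the role of this train.

We have described the labels of bound states, but not the phases of their constituents.
We make no claim about the RSOS models at $q\ne0$. It would be natural to treat other
local crystals and periodic boundary conditions. For other nodes of the Dynkin diagram the
alcoves in the prism form a more complicated ordered set, and Lemmas \ref{lem:mono} and
\ref{lem:occ} would need new proofs.

\appendix
\section{Waves in the ferromagnetic automaton}\label{app}

We prove Proposition \ref{pr:wave}. Call $p\in\PP$ \emph{binary} if all its letters are $1$
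or $2$.

\begin{lemma}\label{lem:bin}
Every $p\in\PP$ can be made binary by moves.
\end{lemma}

\begin{proof}
Let $U$ be the result of applying $\ft_i^{\max}$ along the following sequence, read from
the left:
\[
\text{A}:\ (2,\dots,n,\,1,\dots,n-1,\,0,n,1,0),\qquad
\text{I}:\ (\mathbf j,1,\mathbf j,0),\qquad
\text{II, III}:\ (\mathbf j,1,\mathbf j,0,1,0).
\]
Similar sequences occur in \cite[Section 3.3]{HKT1}. On $B_1$ the composite sends $1$ to
$1$ and every other letter to $2$. At each step the current images of $1$ and $2$ have
$\veps_i=0$. In particular $U$ acts on $\PP$ by moves.

The right factor of $\ft_i^{\max}(x\ot y)$ is $\ft_i^{\max}y$, and the left factor is
$\ft_i^{\max}x$ if $\veps_i(y)=0$. Hence $U$ fixes the longest binary tail of $p$, and
turns the letter before it into $2$. So the number of $2$'s in that tail increases until
$p$ is binary. This number is bounded by the mass.
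\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:wave}(1)]
The elements of $B_k\ot B_1$ made of the letters $1,2$ are characterized by their weights.
They form a multiplicity free crystal for $\et_1,\ft_1$. So the $R$ matrix on them is that
of $A^{(1)}_1$, and on binary words $T$ is the box and ball system. There the assertion is
the classical soliton decomposition \cite{TS}. A binary $l$-wave consists of blocks $2^l$
separated by at least $l$ letters $1$.

Moves commute with $T_k$ and $\tau$, so they send $l$-waves to $l$-waves of the same mass.
On a juxtaposition of distant waves they act on the pieces, in a way independent of the
distances. So the assertion is preserved by moves, and Lemma \ref{lem:bin} finishes the
proof.
\end{proof}

\begin{lemma}\label{lem:sol}
The set of translates of the words $\imath_l(b)$, $b\in B'_l$, is stable under sequences of
moves that return to the background $1$. On it, $\et'_i$ and $\ft'_i$ act as $\et_i$ and
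$\ft_i$ on $b$.
\end{lemma}

\begin{proof}
Let $H$ be the energy on $B_1\ot B_1$, scaled so that $H(1\ot1)=0$ and $H(1\ot2)=1$. Its
values are listed in \cite{OSS}. Order the letters other than $\phi$ by
$1<2<\dots<\bar2<\bar1$, with $n$ and $\bar n$ incomparable for $D^{(1)}_n$. Then
$H(b\ot c)=0$ if $b\ge c$ and $(b,c)\ne(0,0)$. The value is $\frac12$ if exactly one letter
is $\phi$, and $2$ for $1\ot\bar1$ in type I. It is $1$ in all other cases. So the words in
question are exactly the elements of $\PP$ of mass $l$ with
$\sum_jH(b_j\ot b_{j+1})=1$.

This sum is invariant under moves. Indeed, only $\et_0$ and $\ft_0$ change $H$. Acting on an
inner letter of a segment, they change the two adjacent terms by opposite amounts. The
operator $S_0$ acts equally often on the two end letters, and their contributions cancel.
This proves the first assertion.

For $i\ge1$ the second assertion is the intertwining property of $\imath_l$
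\cite[Section 3.3]{HKT1}. For $i=0$, let $b$ have coordinates $x_i,\bar x_i$. In types II and
III, the word $\imath_l(b)$ begins with $\phi^{e}\,\bar1^{s}$, where $e\in\{0,1\}$ and $e=0$
in type II. Put
\[
y_i=\min(x_i,\bar x_i),\qquad P_i=x_i-y_i,\qquad Q_i=\bar x_i-y_i.
\]
The signature rule gives
\[
\begin{array}{c|l|l}
&S^{-1}\imath_l(b)&\veps_0\\\hline
\text{A}&\cdots2\;1^{x_1}\cdots&x_1\\
\text{I}&\cdots3\;2^{y_1+P_2}\,1^{P_1}\,\bar1^{Q_1}\,\bar2^{y_1+Q_2}\,\bar3^{y_2}\cdots&x_1+P_2\\
\text{II}&\cdots2\;1^{s+P_1}\,\bar1^{s+Q_1}\,\bar2^{y_1}\cdots&s+P_1\\
\text{III}&\cdots2\;1^{s+P_1}\,\phi^e\,\bar1^{s+Q_1}\,\bar2^{y_1}\cdots&2s+2P_1+e
\end{array}
\]
The dots on the right stand for the remaining letters of $\imath_l(b)$ and the background.
They do not contribute to $\veps_0$. The last column equals $\veps_0(b)$ \cite{KKM,HKKOT}.

In type I, the table shows that $\et'_0$ preserves $y_2$ and all coordinates with index other
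than $1,2$. In types II and III, it preserves $y_1$ and all coordinates with index other than
$1$. The operator $\et_0$ of $B'_l$ does the same. Together with $l$ and the weight, these
data determine an element of $B'_l$. In type A the weight suffices.
\end{proof}

Let moves act on a tuple of words as on a juxtaposition of distant pieces. Call two words or
tuples \emph{equivalent} if they admit the same sequences of moves. By the tensor product
rule, replacing an entry of a tuple by an equivalent tuple gives an equivalent tuple. A word
$p$ is equivalent to every $T^tp$, and hence to both $(\dots,w_2^-,w_1^-)$ and
$(w_1^+,w_2^+,\dots)$.

\begin{lemma}\label{lem:gap}
A binary $l$-wave with $m$ blocks is equivalent to the $m$-tuple $(2^l,\dots,2^l)$.
\end{lemma}

\begin{proof}
The gaps may be arbitrarily large, so it suffices to show that any two such waves $w,w^*$ are
equivalent. By induction on the length of a sequence $F$ of moves, we must show that
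$\veps_i(Fw)=\veps_i(Fw^*)$ for neutral $i$ whenever both sides are defined. The equality of
the $\vphi_i$ then follows from the weights.

We use the stretching of paths \cite{Li}. Draw words as paths at level $0$, so that the $h_i$
are linear. For neutral $i$, let $M$ be the minimum of $h_i(\nu)$. Then
\begin{align*}
\et_i^{\,c}\nu(x)&=\nu(x)+\Bigl(c+M-\min_{y\le x}h_i(\nu(y))\Bigr)_+\alpha_i
&&(c\le\veps_i),\\
\ft_i^{\,c}\nu(x)&=\nu(x)-\min\Bigl(c,\ \min_{y\ge x}h_i(\nu(y))-M\Bigr)\alpha_i
&&(c\le\vphi_i).
\end{align*}
These maps, the maps $S_i^{\pm1}$, and the functions $\veps_i,\vphi_i$ are Lipschitz in $c$
and in $\nu$ for the uniform distance. They are also homogeneous under dilation of paths.

Dilate $w$ by an integer $c$. Then lengthen the $j$-th block by $j$ and each gap by $m$, and
call the result $w_c$. Its path is within $O(1)$ of the dilated path, uniformly in $c$. Let
$F_c$ be $F$ with each neutral operator replaced by its $c$-th power, or by its maximal power
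if that is smaller. Then
\[
\veps_i(F_cw_c)=c\,\veps_i(Fw)+O(1),
\]
and similarly for $w^*$.

The blocks of $w_c$ have increasing lengths, and each is followed by a gap at least as long as
itself. Under $T$ they drift apart without collision, and so do those of $w_c^*$. Hence $w_c$
and $w_c^*$ are equivalent, and $\veps_i(F_cw_c)=\veps_i(F_cw_c^*)$. Now divide by $c$ and let
$c\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:wave}(2), (3)]
A tensor product of crystals $B'_l$ is connected, and the product of the highest elements is
its only element of that weight \cite{AK,O}. Hence an element is determined by the set of
monomials in the $\et_i,\ft_i$ that do not annihilate it. Indeed, two elements with the same
set have the same weight, so a monomial taking one to the highest element takes the other
there too. As the crystal is finite, finitely many monomials suffice.

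Let $w$ be an $l$-wave of mass $ml$. Make it binary, apply Lemma \ref{lem:gap}, and undo the
moves. By Lemma \ref{lem:sol}, $w$ is equivalent to a tuple
$(\imath_l(b_1),\dots,\imath_l(b_m))$, on which $\et'_i,\ft'_i$ act as on
$b_1\ot\cdots\ot b_m$. We take this element as $\beta(w)$. It is unique by the first
paragraph, and the properties in (2) follow.

Finally, $p$ is equivalent to both of its asymptotic tuples. So the two sides of (3) are
annihilated by the same monomials. By the first paragraph they correspond under the crystal
isomorphism.
\end{proof}

\end{document}
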